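\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ta}{{\tilde\alpha}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title{A Gaussian Approach to Snowflake Dimension Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gottlieb and Krauthgamer \cite{GK11} showed that, once distances are raised to a
power $\alpha<1$, the number of points in the Johnson--Lindenstrauss lemma can
be replaced by the doubling constant. We give a short proof of their theorem,
in the following stronger form:
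\begin{quote}
{\em For fixed $0<\alpha<1$, the $\alpha$-snowflake of a finite set
$S\subset\ell_2$ embeds with distortion $1+\veps$ into Euclidean space of
dimension $\tilde O(\veps^{-2}\dim S)$, where $\dim S$ is the doubling
dimension.}
\end{quote}
The embedding is a weighted sum of independent Gaussian fields. Its analysis
needs only the $\chi^2$ tail bound and one application of the Lov\'asz Local
Lemma, and uses neither padded decompositions nor Lipschitz extension.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many coordinates are needed to record the distances in a Euclidean point
set, up to a small relative error? In terms of the number of points, the
classical answer is the JL-Lemma.

\begin{theorem}[Johnson and Lindenstrauss \cite{JL84}]
If $0<\veps<1$, then any $n$ points of $\ell_2$ can be mapped into
$\ell_2^k$, with $k=O(\veps^{-2}\log n)$, so that no distance changes by a
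factor of more than $1+\veps$.
\end{theorem}

One would like a bound that reflects the geometry of the set and not its size.
The \emph{doubling constant} $\lambda(S)$ is the least number such that each
ball of $S$ is contained in a union of $\lambda(S)$ balls of half the radius,
and the \emph{doubling dimension} is $\dim S=\log_2\lambda(S)$. A map has
\emph{distortion} at most $D$ if, after rescaling, it multiplies each distance
by a number in $[1,D]$. Lang and Plaut \cite{LP01} and Gupta, Krauthgamer and
Lee \cite{GKL03} asked the following.

\begin{question}\label{q:LP}
Can a set $S\subset\ell_2$ always be embedded in a Euclidean space with both
dimension and distortion bounded in terms of $\lambda(S)$?
\end{question}

A recent preprint \cite{Ope26} gives a negative answer. The situation is
different for the \emph{$\alpha$-snowflake} of $S$, in which $x$ and $y$ are at
distance $\|x-y\|_2^\alpha$, for $0<\alpha<1$. Write
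$\ta=\min\{\alpha,1-\alpha\}$ and $\tilde O(f)=f\cdot(\log f)^{O(1)}$. The main
theorem of Gottlieb and Krauthgamer \cite{GK11} embeds this snowflake with
distortion $1+\veps$ in dimension $\tilde O(\veps^{-4}\ta^{-2}(\dim S)^2)$.

\subsection{Results and Techniques}

\paragraph{Snowflake Embedding.}
Section \ref{sec:l2} proves the following statement, using the elementary tools
collected in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $0<\veps<1/4$ and $0<\alpha<1$, and let $S\subset\ell_2$ be a finite set of
at least two points, with $d=\dim S$. There is a map $\Phi:S\to\ell_2^k$ with
\[
  k=O\Big(\veps^{-2}d\,\big(\log d+\ta^{-1}\log\tfrac1\veps\big)\Big)
\]
such that
\[
  \|x-y\|_2^\alpha\le\|\Phi(x)-\Phi(y)\|_2\le(1+\veps)\|x-y\|_2^\alpha,
  \qquad\forall x,y\in S.
\]
\end{theorem}

The implied constant is absolute. In particular $k=O(\veps^{-3}\ta^{-1}d^2)$,
so Theorem \ref{thm:main} contains the theorem of \cite{GK11} for all values of
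the parameters. For fixed $\alpha$ the bound is optimal up to logarithmic
factors: a set of $n\ge\veps^{-2}$ equidistant points has $d=\log_2n$, stays
equidistant when snowflaked, and requires
$k=\Omega(\veps^{-2}d/\log\frac1\veps)$ by a theorem of Alon \cite{Alo03}.

\paragraph{Technical contribution.}
There is a Gaussian field $B$ on $S$ with
$\E|B(x)-B(y)|^2=\|x-y\|_2^{2\alpha}$, the fractional Brownian field. A tuple of
$k$ independent copies gets any one distance right except with probability
$e^{-\Omega(\veps^2k)}$. A union bound then needs $k$ of order
$\veps^{-2}\log|S|$, and the Local Lemma does not apply, because all the events
depend on the same randomness. We overcome this with two observations.

First, $B$ can be made local at almost no cost. We split it into bands of
scales, and replace each band by independent copies of itself, glued with
slowly varying local weights whose squares sum to $1$. This multiplies the
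covariance by a factor close to $1$, and changes the variance of \emph{every}
increment by a small relative error (Lemma \ref{lem:variance}). There are no
cluster boundaries, and hence no cases to distinguish.

Second, the bands do not have to be Lipschitz or bounded. A band that lies $m$
steps away from the scale of a pair contributes exponentially little variance,
so we can allow it a relative error proportional to $m$. The failure
probability then decays fast enough in $m$ to pay for the additional
dependencies (Lemma \ref{lem:good}). Thus a single application of the Local
Lemma controls all scales, and they can all share the same $k$ coordinates.

\subsection{Related work}

Table \ref{tab:related} lists the bounds closest to ours. The proof in
\cite{GK11} builds an embedding for one scale from a padded decomposition of a
net, Schoenberg's Gaussian transform, the JL-Lemma inside each cluster, a
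cutoff near cluster boundaries, and Kirszbraun's extension theorem. It then
interleaves many scales by Assouad's round-robin method \cite{Ass83}. Bartal,
Recht and Schulman \cite{BRS11} lowered the dimension by combining this
framework with their local embedding, which rests on random trigonometric
coordinates, probabilistic partitions and the Local Lemma. Bartal and Gottlieb
\cite{BG14} carried the framework over to $\ell_p$, $1\le p\le2$. The present
proof dispenses with the partitions, the boundary analysis, the extension step
and the interleaving. Its two probabilistic tools are already implicit in
\cite{GK11}: the $\chi^2$ bound underlies the JL-Lemma, and the Local Lemma
underlies the padded decomposition.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Metric & Distortion & Dimension\\
\hline\hline
\cite{JL84} & $n$ points of $\ell_2$ & $1+\veps$ & $O(\veps^{-2}\log n)$\\
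\cite{NN12} & any snowflake, $\alpha>\frac12$ & $O(\ta^{-2}d^2)$ & $O(d)$\\
\cite{GK11} & Euclidean snowflake & $1+\veps$ & $\tilde O(\veps^{-4}\ta^{-2}d^2)$\\
\cite{BRS11} & Euclidean snowflake & $1+\veps$ & $\tilde O(\veps^{-3}\ta^{-2}d)$\\
Theorem \ref{thm:main} & Euclidean snowflake & $1+\veps$ & $\tilde O(\veps^{-2}\ta^{-1}d)$\\
\hline
\end{tabular}
\caption{Euclidean embeddings; $d$ is the doubling dimension before snowflaking.}
\label{tab:related}
\end{table}

Several ideas below are borrowed. Writing $t^{2\alpha}$ as a mixture of
Gaussian transforms is due to Schoenberg \cite{Sch38}, and the use of such
bounded transforms for dimension reduction comes from \cite{BRS11,GK11}. The
plan of summing random maps over all scales, testing only net pairs, and
applying the Local Lemma is that of Abraham, Bartal and Neiman \cite{ABN08} and
Naor and Neiman \cite{NN12}; see also \cite{GKL03} and the recent note of Ryoo
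\cite{Ryo26}. Those embeddings have large distortion. Gluing Hilbert space maps
by a partition of unity is standard in coarse geometry \cite{DG07}, and
multiplying a covariance by a compactly supported one is known in statistics as
tapering \cite{FGN06}. Partitions of unity whose Lipschitz constant is linear
in the doubling dimension go back to Lee and Naor \cite{LN05}, and we claim no
novelty for Lemma \ref{lem:unity}.

Like the bound of \cite{BRS11}, ours is $O(d\log(2d))$ for fixed $\veps$ and
$\alpha$. We do not settle whether $O(d)$ suffices, a question discussed by Naor
and Ren \cite{NR26}. We also do not treat the extension to $\ell_1$ given in
\cite{GK11}.

\subsection{Applications}

Theorem \ref{thm:main} can be substituted in the distance labeling scheme of
\cite{GK11}. Suppose the distances in $S$ lie in $[1,R]$. Take $\alpha=1/2$,
translate one image point to the origin, and round all coordinates to multiples
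of $\veps/\sqrt k$. Each point moves by at most $\veps/2$, so the squared
distance between two rounded images is within a factor $1+O(\veps)$ of the
original distance. The labels have $O(k\log(kR/\veps))$ bits, where now
$k=\tilde O(\veps^{-2}\dim S)$.

\section{Preliminaries and tools}\label{sec:prelim}

From now on $S$, $d$ and $\alpha$ are as in Theorem \ref{thm:main}, and
$\|\cdot\|$ is the Euclidean norm.

\paragraph{Doubling dimension and nets.}
Balls are closed and centered in $S$, so $d\ge1$. (Allowing centers outside $S$
lowers $d$ by a factor of at most $2$, which does not affect the theorem.) A
set is \emph{$R$-separated} if its points are at mutual distance at least $R$.
An \emph{$R$-net} is a maximal $R$-separated subset of $S$; every point of $S$
is at distance less than $R$ from it. The doubling condition enters only
through the next bound.

\begin{property}\label{prop:packing}
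For $A\ge1$, a ball of radius $AR$ contains at most $(4A)^d$ points of any
$R$-separated subset of $S$.
\end{property}

Indeed, halving the radius $\lfloor\log_2A\rfloor+2$ times covers the ball by at
most $(4A)^d$ balls of radius less than $R/2$.

\paragraph{Gaussian vectors.}
Call a random vector $Z\in\R^k$ \emph{spherical} if its coordinates are
independent, identically distributed, centered Gaussians. If
$\sigma^2=\E\|Z\|^2$, then
\begin{equation}\label{eq:chi}
  \Pr\big[\,\big|\|Z\|-\sigma\big|>s\sigma\,\big]\le2e^{-ks^2/2},
  \qquad\forall s>0.
\end{equation}
This is the Chernoff bound for the $\chi^2$ distribution: the tail of
$\|Z\|^2/\sigma^2$ beyond $u=(1\pm s)^2$ has probability at most
$e^{k(1-u+\ln u)/2}\le e^{-ks^2/2}$, and the lower tail is empty if $s\ge1$.

\paragraph{The Local Lemma.}
Consider finitely many events, each determined by a nonempty subset of a family
of independent random objects. Call two events \emph{neighbors} if their
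subsets meet, so that each event is its own neighbor.

\begin{theorem}[Erd\H{o}s and Lov\'asz \cite{EL75}]\label{thm:LLL}
If the probabilities of the neighbors of each event sum to at most $1/4$, then
with positive probability none of the events occurs.
\end{theorem}

This is the general Local Lemma \cite[Lemma 5.1.1]{AS} with weights
$x_E=2\Pr[E]$, for which $\prod(1-x_{E'})\ge1-\sum x_{E'}\ge\frac12$ over any
neighborhood.

\paragraph{The Gaussian kernel.}
For $r>0$ the kernel $e^{-\|x-y\|^2/r^2}$ is positive semidefinite on $S$,
being the characteristic function of a Gaussian vector in the span of $S$,
evaluated at $x-y$. For $t>0$ and a Borel set $I\subset(0,\infty)$, put
\[
  H_t(I)=\int_I\big(1-e^{-t^2/r^2}\big)\ud\mu(r),
  \qquad\text{where }\ud\mu(r)=c_\alpha r^{2\alpha-1}\ud r
\]
and $c_\alpha$ is chosen so that $H_1((0,\infty))=1$. Then, for all $A\ge1$,
\begin{equation}\label{eq:H}
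  H_t\big((0,\infty)\big)=t^{2\alpha},\qquad
  H_t\big((0,\infty)\setminus(t/A,\,tA)\big)\le2A^{-2\ta}\,t^{2\alpha}.
\end{equation}
Rescaling $r$ gives the identity and reduces the inequality to $t=1$. There,
$\frac12\min\{1,s\}\le1-e^{-s}\le\min\{1,s\}$ shows that the left side is at
most $c_\alpha\big(\frac{A^{-2\alpha}}{2\alpha}+\frac{A^{-2(1-\alpha)}}{2(1-\alpha)}\big)$,
and also that $c_\alpha\big(\frac1{2\alpha}+\frac1{2(1-\alpha)}\big)\le2$.

\paragraph{Partitions of unity.}
The gluing weights are given by an explicit formula.

\begin{lemma}\label{lem:unity}
For every $R$-net $N$ there is a map $\theta=(\theta_p)_{p\in N}$ from $S$ to
the unit sphere of $\R^N$ such that $\theta_p(x)=0$ whenever $\|x-p\|\ge2R$, and
$\|\theta(x)-\theta(y)\|\le13d\,\|x-y\|/R$ for all $x,y\in S$. Each $\theta(x)$
has at most $8^d$ nonzero coordinates.
\end{lemma}

\begin{proof}
Put $K=8^d$, and define
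\[
  b_p(x)=K^{\max\{0,\;2-\|x-p\|/R\}}-1,\qquad \theta(x)=b(x)/\|b(x)\|.
\]
By Property \ref{prop:packing}, $b(x)$ has at most $K$ nonzero coordinates.
Some $p\in N$ is within $R$ of $x$, so $\|b(x)\|\ge K-1\ge\sqrt{2K}$. Let
$t=\|x-y\|$ and assume $\|b(x)\|\ge\|b(y)\|$. By the mean value theorem,
$|b_p(x)-b_p(y)|\le\frac{t\ln K}{R}\big(1+b_p(x)+b_p(y)\big)$, and the left side
vanishes for all but $2K$ indices $p$. Hence
\[
  \|\theta(x)-\theta(y)\|\le\frac{2\|b(x)-b(y)\|}{\|b(x)\|}
  \le\frac{2t\ln K}{R}\cdot\frac{\sqrt{2K}+\|b(x)\|+\|b(y)\|}{\|b(x)\|}
  \le\frac{6t\ln K}{R}\le\frac{13dt}{R}.\qedhere
\]
\end{proof}

\section{Dimension Reduction for {\boldmath$\ell_2$}}\label{sec:l2}

We construct a random map $\Phi$, and then show that some outcome, suitably
rescaled, satisfies Theorem \ref{thm:main}. Set
\[
  \eta=\veps/25,\qquad W=d\,\eta^{-1/\ta},\qquad
  k=\lceil8\eta^{-2}d\ln W\rceil.
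\]
This $k$ has the size asserted in the theorem. Since $\eta<1/100$ and
$\ta\le1/2$, we have $W^{-\ta}\le\eta$ and $W\ge d/\eta^2\ge10^4$.

\subsection{The embedding}

\begin{description}
\item[Step 1 (Nets):]
For each $j\in\Z$ choose a $W^j$-net $N_j$. A \emph{test} is a triple
$(i,x,y)$, where $x,y\in N_{i-1}$ are distinct and $\|x-y\|\le W^{i+2}$. Then
$W^{i-1}\le\|x-y\|\le W^{i+2}$, so there are finitely many tests. Let $J$ be the
finite set of all $j\in\Z$ such that $|j-i|\le2$ for some test $(i,x,y)$.

\item[Step 2 (Gaussian Fields):]
Let $I_j=[W^j,W^{j+1})$. For $j\in J$ and $p\in N_{j+2}$, take independent
random maps $X_{j,p}:S\to\R^k$. The $k$ coordinates of $X_{j,p}$ are independent
centered Gaussian fields on $S$, each with the positive semidefinite covariance
\[
  (x,y)\mapsto\frac1{2k}\int_{I_j}e^{-\|x-y\|^2/r^2}\ud\mu(r).
\]

\item[Step 3 (Gluing):]
Let $\theta_j=(\theta_{j,p})_p$ be the map of Lemma \ref{lem:unity} for the net
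$N_{j+2}$, and define
\[
  \varphi_j(x)=\sum_{p\in N_{j+2}}\theta_{j,p}(x)\,X_{j,p}(x),
  \qquad\Phi=\sum_{j\in J}\varphi_j.
\]
\end{description}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with a single band of scales, for which gluing barely changes the
variances.

\begin{lemma}\label{lem:variance}
Let $j\in J$, and let $x,y\in S$ be at distance $t>0$. Then
$\varphi_j(x)-\varphi_j(y)$ is spherical, and
\[
  H_t(I_j)\le\E\|\varphi_j(x)-\varphi_j(y)\|^2\le(1+\eta)H_t(I_j).
\]
\end{lemma}

\begin{proof}
The coordinates of $\varphi_j$ are independent, identically distributed,
centered Gaussian fields, which gives the first claim. Put
$\rho=\langle\theta_j(x),\theta_j(y)\rangle$. As the $X_{j,p}$ are independent
and $\theta_j(x),\theta_j(y)$ are unit vectors,
\[
  \E\|\varphi_j(x)-\varphi_j(y)\|^2
  =\int_{I_j}\big(1-\rho\,e^{-t^2/r^2}\big)\ud\mu(r).
\]
Fix $r\in I_j$ and write $s=t^2/r^2$. Lemma \ref{lem:unity} gives
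$\|\theta_j(x)-\theta_j(y)\|\le13dt/W^{j+2}\le\eta t/r$, so
$0\le1-\rho=\frac12\|\theta_j(x)-\theta_j(y)\|^2\le\eta s$. Because
$se^{-s}\le1-e^{-s}$, the integrand lies between $1-e^{-s}$ and
$(1+\eta)(1-e^{-s})$.
\end{proof}

\paragraph{Analysis for the nets.}
Given a test $\tau=(i,x,y)$, group the bands by their distance from $i$. For
each integer $m\ge2$, put
\[
  Z_{\tau,m}=\sum_{j\in J:\ \max\{|j-i|,\,2\}=m}\big(\varphi_j(x)-\varphi_j(y)\big),
  \qquad\sigma_{\tau,m}^2=\E\|Z_{\tau,m}\|^2.
\]
Thus $Z_{\tau,2}$ collects the five bands nearest to $i$, each later group has
at most two bands, and $\Phi(x)-\Phi(y)=\sum_{m\ge2}Z_{\tau,m}$. Different bands
are independent, so each $Z_{\tau,m}$ is spherical and $\sigma_{\tau,m}^2$ is
the sum of the variances of its bands.

\begin{lemma}\label{lem:good}
With positive probability,
$\big|\|Z_{\tau,m}\|-\sigma_{\tau,m}\big|\le m\eta\,\sigma_{\tau,m}$ for all
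tests $\tau$ and all $m\ge2$.
\end{lemma}

\begin{proof}
Empty groups satisfy the inequality trivially. For each of the finitely many
others, let $E_{\tau,m}$ be the event that it fails, and call $m$ the
\emph{index} of this event. By \eqref{eq:chi} and the choice of $k$,
\[
  \Pr[E_{\tau,m}]\le2e^{-km^2\eta^2/2}\le2W^{-8md}.
\]
The event is determined by the fields $X_{j,p}$ for which $j$ belongs to its
group and $\theta_{j,p}$ is nonzero at $x$ or $y$. It therefore uses at most
$10\cdot8^d$ fields.

Conversely, fix a field $X_{j,p}$ and an index $m$, and suppose that the event
of index $m$ for the test $(i,x,y)$ uses this field. There are at most five
possible values of $i$, and each satisfies $j\le i+m$. One of $x,y$ is within
$2W^{j+2}$ of $p$, so both are within $3W^{i+m+2}$ of $p$. They belong to
$N_{i-1}$, so Property \ref{prop:packing} leaves at most $(12W^{m+3})^d$ choices
for each. The number of neighbors of index $m$ of any event is thus at most
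\[
  10\cdot8^d\cdot5\cdot(12W^{m+3})^{2d}\le W^{(2m+8)d}\le W^{6md}.
\]
The probabilities of all its neighbors sum to at most
$\sum_{m\ge2}2W^{-2md}<1/4$, and Theorem \ref{thm:LLL} applies.
\end{proof}

Fix an outcome as in Lemma \ref{lem:good}. Let $\tau=(i,x,y)$ be a test, and
recall that $t=\|x-y\|$ lies in $[W^{i-1},W^{i+2}]$. The bands $I_j$ with
$|j-i|\le2$ cover $(t/W,tW)$. For $m\ge3$, the bands $I_{i\pm m}$ are disjoint
from $(t/W^{m-2},tW^{m-2})$. Lemma \ref{lem:variance}, Equation \eqref{eq:H} and
$W^{-\ta}\le\eta$ now give
\[
  (1-2\eta^2)\,t^{2\alpha}\le\sigma_{\tau,2}^2\le(1+\eta)\,t^{2\alpha},
  \qquad\sigma_{\tau,m}\le2\eta^{m-2}\,t^\alpha\quad(m\ge3).
\]
In particular $|\sigma_{\tau,2}-t^\alpha|\le\eta t^\alpha$. By the triangle
inequality, and since $\eta<1/100$,
\begin{equation}\label{eq:tests}
  \big|\|\Phi(x)-\Phi(y)\|-t^\alpha\big|
  \le|\sigma_{\tau,2}-t^\alpha|+2\eta\,\sigma_{\tau,2}
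     +\sum_{m\ge3}(1+m\eta)\,\sigma_{\tau,m}
  \le6\eta\,t^\alpha.
\end{equation}

\paragraph{Analysis for all pairs.}
Since $S$ is finite, there is a least $L$ such that
\[
  \big|\|\Phi(x)-\Phi(y)\|-\|x-y\|^\alpha\big|\le L\,\|x-y\|^\alpha,
  \qquad\forall x,y\in S.
\]
We bound $L$ in terms of itself. Take $x,y\in S$ at distance $t>0$, choose $i$
with $W^i\le t<W^{i+1}$, and let $x',y'\in N_{i-1}$ be within $W^{i-1}\le t/W$
of $x,y$, respectively. The distance $t'=\|x'-y'\|$ satisfies
$|t'-t|\le2t/W\le\eta t$. Hence $(i,x',y')$ is a test, and
$|t'^\alpha-t^\alpha|\le\eta t^\alpha$. By the definition of $L$, both
$\|\Phi(x)-\Phi(x')\|$ and $\|\Phi(y)-\Phi(y')\|$ are at most
$(1+L)(t/W)^\alpha\le(1+L)\eta t^\alpha$. Applying \eqref{eq:tests} to $x',y'$,
we get
\[
  \big|\|\Phi(x)-\Phi(y)\|-t^\alpha\big|
  \le\big(2(1+L)\eta+6\eta(1+\eta)+\eta\big)\,t^\alpha
  \le(10\eta+2\eta L)\,t^\alpha.
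\]
So $L\le10\eta+2\eta L$, which gives $L\le11\eta$. Finally
$\frac{1+11\eta}{1-11\eta}\le1+25\eta=1+\veps$, and therefore the map
$\Phi/(1-11\eta)$ satisfies Theorem \ref{thm:main}.\qed

\end{document}
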